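\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{probl}{Problem}

\newcommand{\cR}{\mathcal{R}_d}
\newcommand{\exr}{\operatorname{ex}_r(n;\mathcal{R}_d)}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\title{Tur\'an Numbers for Regular Subgraphs of Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\exr$ denote the largest number of edges in an $r$-uniform hypergraph on $n$ vertices with no $d$-regular subgraph. We prove that if $d\geq2$ divides $r$, $r\geq 4d^2$, and $n$ is large, then $\exr=\binom{n-1}{r-1}$ and only the full star is extremal. This settles a conjecture of Kim, previously known for $d\leq 4$. We also show that $\exr$ has order $n^{r-1}$ for all $r\geq3$ and $d\geq 2$, so that the $\log\log n$ factor in the Erd\H{o}s--Sauer problem is peculiar to graphs. Our bounds give the leading coefficient up to an absolute constant factor, and show that the star is asymptotically extremal exactly when $d\leq 2^{r-1}$.
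\end{abstract}
\maketitle

\section{Introduction and Background}

A basic question of extremal combinatorics asks how many edges force a subgraph in which all vertices have the same prescribed degree. For graphs this is the Erd\H{o}s--Sauer problem, which is now well understood. For hypergraphs, exact answers have been known only for degrees up to four. In this paper we give an exact answer for every degree, under the hypotheses of a conjecture of Kim \cite{Kim}, and we find the order of magnitude in all cases. Our approach grows out of a counting argument which Bushaw and Kettle \cite{BK} used for forests of paths. The results are stated in Section~\ref{sec:main}.

An \emph{$r$-graph} $H$ on a vertex set $V$ is a family of $r$-element subsets of $V$, called edges, and $|H|$ is the number of edges. For $S\subseteq V$, we write $H-S$ for the family of edges disjoint from $S$. The \emph{link} of a set $K$ is $\{F\setminus K:K\subseteq F\in H\}$. The \emph{shadow} $\partial H$ consists of the $(r-1)$-sets contained in an edge, and a \emph{matching} is a family of pairwise disjoint edges. We write $K^{(r)}(j)$ for the complete $r$-partite $r$-graph with parts of size $j$. Asymptotic notation refers to $n\to\infty$ with the other parameters fixed.

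\begin{defi}
An $r$-graph is \emph{$d$-regular} if it has at least one edge and every vertex which lies in an edge lies in exactly $d$ edges. An $r$-graph is \emph{$\cR$-free} if no subfamily of its edges is $d$-regular. The maximum size of an $\cR$-free $r$-graph on $n$ vertices is denoted by $\exr$.
\end{defi}

We always assume that $d\geq2$. The following observation supplies most of the regular subgraphs that we shall find.
\begin{itemize}
\item[$(*)$] The union of $d$ nonempty, pairwise edge-disjoint matchings, all covering the same set of vertices, is $d$-regular.
\end{itemize}

\subsection{Background for Graphs}
A graph with no $2$-regular subgraph is a forest. In 1975, Erd\H{o}s and Sauer asked what happens for $d\geq3$ (see \cite{Er75}). Pyber \cite{Py} proved an upper bound of order $n\log n$, and Pyber, R\"odl, and Szemer\'edi \cite{PRS} gave a superlinear construction. Janzer and Sudakov \cite{JS} showed that this construction has the right order.

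\begin{thm}[Pyber--R\"odl--Szemer\'edi, 1995; Janzer--Sudakov, 2023]\label{thm:graphs}
For every $d\geq3$,
\[\operatorname{ex}_2(n;\cR)=\Theta(n\log\log n).\]
\end{thm}

More recently, Chakraborti, Janzer, Methuku, and Montgomery \cite{CJMM} proved that the implied constant grows quadratically with $d$.

\subsection{Background for Hypergraphs}
The \emph{full star} consists of all $\binom{n-1}{r-1}$ edges through one vertex. It is $\cR$-free. Indeed, a $d$-regular $r$-graph whose edges share a vertex has exactly $d$ edges, so each of its vertices lies in all of them, and the edges cannot be distinct.

For $d=2$, the Tur\'an number was found by Mubayi and Verstra\"ete \cite{MV} in even uniformity, and by Han and Kim \cite{HK} in odd uniformity.

\begin{thm}[Mubayi--Verstra\"ete, 2009; Han--Kim, 2018]
Let $r\geq3$ and let $n$ be sufficiently large. Then $\operatorname{ex}_r(n;\mathcal{R}_2)$ equals $\binom{n-1}{r-1}$ if $r$ is even, and $\binom{n-1}{r-1}+\floor{\frac{n-1}{r}}$ if $r$ is odd.
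\end{thm}

For $r\geq4$, Huang, Ma, and Yang \cite{HMY} recently obtained the second of these values when only the unions of two $2$-edge matchings on the same vertex set are forbidden. Larger degrees were studied by Kim \cite{Kim}, whose work is the closest to ours.

\begin{thm}[Kim, 2016]\label{thm:kim}
If $r\geq d+1$, then $\exr=(1+o(1))\binom{n-1}{r-1}$. If $d\in\{3,4\}$ divides $r$, and $r$ and then $n$ are sufficiently large, then $\exr=\binom{n-1}{r-1}$ and only the full star is extremal.
\end{thm}

He conjectured that the restriction on $d$ in the second statement is unnecessary.

\begin{conj}[Kim, 2016]\label{conj:kim}
For every $d$ there is an $r_0$ with the following property. If $r>r_0$ is a multiple of $d$ and $n$ is sufficiently large, then $\exr=\binom{n-1}{r-1}$ and only the full star is extremal.
\end{conj}

To our knowledge, this has remained open for every $d\geq5$.

We shall use three known results. A \emph{sunflower with $d$ petals} is a family of $d$ distinct sets whose pairwise intersections are all equal. The first result is a weak form of the sunflower bound of Alweiss, Lovett, Wu, and Zhang \cite{ALWZ}, as refined by Rao \cite{Rao} and by Bell, Chueluecha, and Warnke \cite{BCW}. The version in \cite{BCW} has $\log t$ in place of $\sqrt t$ for $t\geq2$, and the case $t=1$ is trivial.

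\begin{thm}[Bell--Chueluecha--Warnke, 2021]\label{thm:sunflower}
There is an absolute constant $C_0\geq1$ such that, for all $d\geq2$ and $t\geq1$, every family of at least $(C_0d\sqrt t\,)^t$ sets of size $t$ contains a sunflower with $d$ petals.
\end{thm}

The second is a theorem of Erd\H{o}s \cite{Er64}. The third follows from Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{Lo}.

\begin{thm}[Erd\H{o}s, 1964]\label{thm:erdos}
For fixed $k,j\geq1$, a $k$-graph on $n$ vertices with no copy of $K^{(k)}(j)$ has $o(n^k)$ edges.
\end{thm}

\begin{thm}[Kruskal--Katona]\label{thm:KK}
If $k\geq2$ and $L$ is a $k$-graph on $n$ vertices with $z\binom nk$ edges, then $|\partial L|\geq z^{(k-1)/k}\binom n{k-1}$.
\end{thm}

\section{Main Results}\label{sec:main}

Our first theorem proves Conjecture~\ref{conj:kim}, with a quadratic bound on $r_0$.

\begin{thm}\label{thm:exact}
Let $d\geq2$, let $r\geq4d^2$ be a multiple of $d$, and let $n$ be sufficiently large. Then
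\[\exr=\binom{n-1}{r-1},\]
and the full star is the only extremal $r$-graph.
\end{thm}

Without divisibility, the star can be beaten by a margin of $n^{r-\Theta(r/d)}$.

\begin{thm}\label{thm:nondiv}
Let $d\geq2$ and $r\geq4d$, and suppose that $d$ does not divide $r$. There is a $c=c(r,d)>0$ such that, for sufficiently large $n$,
\[c\,n^{r-2r/d}\leq\exr-\binom{n-1}{r-1}\leq n^{r-\floor{r/(4d)}}.\]
\end{thm}

We next drop all assumptions relating $r$ and $d$. The following is the hypergraph counterpart of Theorem~\ref{thm:graphs}; here $\mathrm e$ is the base of the natural logarithm.

\begin{thm}\label{thm:general}
Let $r\geq3$ and $d\geq2$, and put $x=d^{1/(r-1)}$. Then
\[\bigl(\max\{1,\floor{x/\mathrm e}\}-o(1)\bigr)\binom n{r-1}\leq\exr\leq\bigl(\ceil{x}-1+o(1)\bigr)\binom n{r-1}.\]
\end{thm}

This extends the range $d\leq r-1$ in Theorem~\ref{thm:kim} to an exponentially larger one, which turns out to be best possible.

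\begin{thm}\label{thm:threshold}
Let $r\geq3$ and $d\geq2$. Then $\exr=(1+o(1))\binom{n-1}{r-1}$ if and only if $d\leq2^{r-1}$.
\end{thm}

The idea we take from \cite{BK} is the following. Suppose that a bounded set of vertices meets many edges. Sort the $(r-1)$-sets outside it according to which of its vertices complete them to an edge. By the pigeonhole principle, a few vertices then have a very large common link, and the forbidden subgraph can be built there. In \cite{BK} the bounded set is a copy of a path, and it meets many edges by induction on the number of paths. No such induction is available here. We obtain the bounded set instead by applying the sunflower theorem to matchings, a device which Janzer, Sudakov, and Tomon \cite{JST} used for linear hypergraphs. This gives Theorems~\ref{thm:general} and~\ref{thm:threshold}, which we prove first, in Section~\ref{sec:general}.

Theorems~\ref{thm:exact} and~\ref{thm:nondiv} are proved in Section~\ref{sec:star}. As in \cite{MV,Kim}, we show that an extremal $r$-graph is close to a star, and then examine the edges which avoid its centre. Passing repeatedly to common links shows that these edges are polynomially sparse. When $d$ divides $r$, a second count shows that they cannot be so sparse unless there are none.

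\section{Regular Subgraphs of Arbitrary Degree}\label{sec:general}

The following lemma provides the bounded set, and is used for all of our upper bounds.

\begin{lem}\label{lem:cover}
For $r\geq3$ and $d\geq2$ there is a $C=C(r,d)\geq1$ with the following property. For every $\cR$-free $r$-graph $H$ on $n$ vertices and every integer $t\geq1$, there is a set $S$ of at most $2r^2t$ vertices such that
\[|H-S|\leq Cn^{r-1}t^{5/2-r}.\]
\end{lem}

\begin{proof}
Put $C_1=r2^rC_0d$ and $D(t)=C_1n^{r-1}t^{3/2-r}$. We first find a set $S(t)$ of at most $2r^2t$ vertices such that $H-S(t)$ has maximum degree at most $D(t)$.

Let $\Delta=\floor{D(t)}+1$. Let $H'$ be a maximal subfamily of $H$ with maximum degree at most $\Delta$, and let $S(t)$ be the set of vertices of degree exactly $\Delta$ in $H'$. By maximality, every edge of $H\setminus H'$ meets $S(t)$. Thus $H-S(t)$ has maximum degree at most $\Delta-1\leq D(t)$.

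Suppose that $S(t)$ has a subset $T$ of size $2r^2t$. At least $|T|\Delta/r=2rt\Delta$ edges of $H'$ meet $T$, while any $t$ edges together meet at most $rt\Delta$ edges of $H'$. Choosing edges one at a time, we obtain at least $(rt\Delta)^t/t!$ matchings of $t$ edges, each edge meeting $T$. Such a matching covers $rt$ vertices, at least $t$ of which lie in $T$. The number of possible vertex sets is therefore at most
\[\binom{2r^2t}{t}\binom{n}{(r-1)t}\leq\frac{(2r^2t)^t}{t!}\left(\frac{2n}{t}\right)^{(r-1)t},\]
where we used $\mathrm e/(r-1)<2$. Hence some vertex set is shared by at least
\[\left(\frac{\Delta\,t^{r-1}}{r2^rn^{r-1}}\right)^t\geq\bigl(C_0d\sqrt t\,\bigr)^t\]
of these matchings. View each matching as a $t$-element set of edges. By Theorem~\ref{thm:sunflower}, some $d$ of them form a sunflower. After their common edges are removed, they are nonempty and pairwise edge-disjoint, and they still cover the same vertices. This contradicts $(*)$, so $|S(t)|<2r^2t$.

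Now let $S_i=S(2^it)$ for $i\geq0$, and take $S=S_0$. For large $i$ we have $D(2^it)<1$, so $S_i$ meets every edge. Consequently, for each edge of $H-S$ there is an $i\geq0$ such that the edge misses $S_i$ and meets $S_{i+1}$. It follows that
\[|H-S|\leq\sum_{i\geq0}|S_{i+1}|\,D(2^it)\leq4r^2C_1n^{r-1}t^{5/2-r}\sum_{i\geq0}2^{i(5/2-r)}.\]
The last series converges because $r\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $H$ be an $\cR$-free $r$-graph on a set $V$ of $n$ vertices, let $j=\ceil x$, and fix $\varepsilon>0$. By Lemma~\ref{lem:cover}, there is a set $S$ with $|H-S|\leq\varepsilon n^{r-1}$ and $|S|\leq s$, where $s$ does not depend on $n$. For each $(r-1)$-set $R\subseteq V\setminus S$, put
\[A_R=\{u\in S:R\cup\{u\}\in H\},\]
and let $B$ be the family of those $R$ for which $|A_R|\geq j$. Counting separately the edges with no vertex, at least two vertices, and exactly one vertex in $S$, we get
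\begin{equation}\label{eq:count}
|H|\leq\varepsilon n^{r-1}+s^2n^{r-2}+(j-1)\binom n{r-1}+s|B|.
\end{equation}

If $B$ is nonempty, then some $j$-set $U\subseteq S$ lies in $A_R$ for at least $2^{-s}|B|$ sets $R$. Were there a copy of $K^{(r-1)}(j)$ among these sets, it would form with $U$ a copy of $K^{(r)}(j)$ in $H$. Identify each part of this copy with $\mathbb Z_j$. Its edges split into the $j^{r-1}\geq d$ perfect matchings
\[\{(y,y+a_2,\ldots,y+a_r):y\in\mathbb Z_j\},\qquad a_2,\ldots,a_r\in\mathbb Z_j,\]
contrary to $(*)$. Thus $|B|=o(n^{r-1})$ by Theorem~\ref{thm:erdos}. As $\varepsilon$ was arbitrary, \eqref{eq:count} gives the upper bound.

For the lower bound, suppose that $G$ is $d$-regular and that each of its edges has exactly one vertex in a set $U$. If $G$ covers $i$ vertices of $U$, then it has $id$ edges and so covers $ir$ vertices in all. That is,
\begin{equation}\label{eq:outside}
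G\text{ covers exactly }i(r-1)\text{ vertices outside }U.
\end{equation}
Considering the degree of a vertex of $U$, we see that $d\leq\binom{i(r-1)}{r-1}<(\mathrm ei)^{r-1}$, so $i>x/\mathrm e$. Hence, if $|U|=\floor{x/\mathrm e}$, the $|U|\binom{n-|U|}{r-1}$ edges with exactly one vertex in $U$ form an $\cR$-free $r$-graph. Together with the full star, this gives the lower bound.
\end{proof}

Kim \cite{Kim} already observed that the star can be beaten when $d$ is large or does not divide $r$. We give our own constructions, here and in the proof of Theorem~\ref{thm:nondiv}, since we need their precise parameters.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
If $d\leq2^{r-1}$, then $\ceil x=2$ and Theorem~\ref{thm:general} applies. Suppose that $d>2^{r-1}$. Let $U=\{u_1,u_2\}$, and divide the other $n-2$ vertices into $r-1$ classes as evenly as possible. Join $u_1$ to every $(r-1)$-set outside $U$, and join $u_2$ to every $(r-1)$-set with one vertex in each class. The number of edges is
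\[\left(1+\frac{(r-1)!}{(r-1)^{r-1}}-o(1)\right)\binom{n-1}{r-1}.\]
A $d$-regular subgraph is not contained in a star, so it covers both $u_1$ and $u_2$. By \eqref{eq:outside}, it covers exactly $2(r-1)$ other vertices. By the inequality of arithmetic and geometric means, these contain at most $2^{r-1}$ members of the link of $u_2$. Thus $u_2$ has degree less than $d$, a contradiction.
\end{proof}

\section{Hypergraphs Close to a Star}\label{sec:star}

We begin with a stability lemma. A result of this type, in a smaller range of $d$, appears in \cite{Kim}. Our proof repeats the common link argument, now with $(r-2)$-sets.

\begin{lem}\label{lem:stability}
Let $r\geq3$ and $2\leq d\leq2^{r-2}$. If $H$ is an $\cR$-free $r$-graph on $n$ vertices with at least $(1-o(1))\binom n{r-1}$ edges, then some vertex lies in all but $o(n^{r-1})$ edges of $H$.
\end{lem}

\begin{proof}
Fix a small $\varepsilon>0$. By Lemma~\ref{lem:cover}, choose $S$ with $|H-S|\leq\varepsilon n^{r-1}/r!$ and $|S|\leq s$, where $s$ does not depend on $n$. Put $\delta=\varepsilon/(s\,r!)$.

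For $u\in S$, start with the members of the link of $u$ which avoid $S$. As long as some $(r-2)$-set lies in at least one but fewer than $\delta n$ of them, delete the members containing it. Call the resulting $(r-1)$-graph $L_u$. At most $\delta n^{r-1}$ members are deleted for each $u$. Writing $|L_u|=z_u\binom n{r-1}$, we therefore have
\begin{equation}\label{eq:sumz}
\sum_{u\in S}z_u\geq1-2\varepsilon-o(1).
\end{equation}

Let $u,u'\in S$ be distinct, and let $I=\partial L_u\cap\partial L_{u'}$. For each $R\in I$ there are at least $\delta n(\delta n-1)$ ordered pairs of distinct vertices $(y,y')$ with $R\cup\{y\}\in L_u$ and $R\cup\{y'\}\in L_{u'}$. So, for large $n$, some pair $(y,y')$ serves at least $\delta^2|I|/2$ sets $R$. Suppose that these sets contain a copy of $K^{(r-2)}(2)$, with vertex set $Y$. Choose distinct edges $R_1,\ldots,R_d$ of this copy. Their complements in $Y$ are also edges of the copy, and the $d$ matchings
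\[\bigl\{R_i\cup\{u,y\},\ (Y\setminus R_i)\cup\{u',y'\}\bigr\}\]
contradict $(*)$. Thus $|I|=o(n^{r-2})$ by Theorem~\ref{thm:erdos}.

It follows that $\sum_u|\partial L_u|\leq(1+o(1))\binom n{r-2}$. By Theorem~\ref{thm:KK},
\[\sum_{u\in S}z_u\leq\max_u z_u^{1/(r-1)}\sum_{u\in S}z_u^{(r-2)/(r-1)}\leq(1+o(1))\max_u z_u^{1/(r-1)}.\]
Compare this with \eqref{eq:sumz}. Since $\varepsilon$ was arbitrary, $H$ has a vertex of degree $(1-o(1))\binom n{r-1}$. As $|H|\leq(1+o(1))\binom n{r-1}$ by Theorem~\ref{thm:threshold}, the lemma follows.
\end{proof}

We also need a version of the argument of \cite{Er64} in which the parts have rapidly growing sizes.

\begin{lem}\label{lem:box}
Let $X_1,\ldots,X_m$ be sets with $|X_j|=N^{2^{j-1}}$. Suppose that $G\subseteq X_1\times\cdots\times X_m$ contains at least a proportion $2/N$ of this product. Then there are elements $x_j^0\neq x_j^1$ of $X_j$, for $1\leq j\leq m$, with
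\[\{x_1^0,x_1^1\}\times\cdots\times\{x_m^0,x_m^1\}\subseteq G.\]
\end{lem}

\begin{proof}
For $m=1$ the hypothesis says that $|G|\geq2$. Let $m\geq2$, and put $Q=X_2\times\cdots\times X_m$. For $y\in Q$, let $g(y)$ count the $x\in X_1$ with $(x,y)\in G$. The average of $g$ is at least $2$, so $\sum_y g(y)(g(y)-1)\geq2|Q|$ by convexity. Hence there are distinct $x_1^0,x_1^1\in X_1$ such that at least $2|Q|/N^2$ elements $y$ satisfy $(x_1^0,y),(x_1^1,y)\in G$. Apply induction to the set of these $y$, with $N^2$ in place of $N$.
\end{proof}

For the next three lemmas we fix the following setting. Let $r\geq4d$, let $n$ be large, and let $H$ be an $\cR$-free $r$-graph on $\{1,\ldots,n\}$ with $|H|\geq\binom{n-1}{r-1}$. Let $v$ be a vertex of maximum degree, and let $W$ be the set of the other vertices. Define
\[E=H-\{v\},\qquad M=\left\{R\in\binom{W}{r-1}:R\cup\{v\}\notin H\right\},\qquad\rho=\frac{|E|}{n^{r-1}}.\]
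The bound on $|H|$ gives $|M|\leq|E|$. Since $d\leq r/4\leq2^{r-2}$, Lemma~\ref{lem:stability} gives $\rho=o(1)$. Implied constants below depend only on $r$ and $d$.

Call a set $A\subseteq W$ of size $a\leq r-1$ \emph{blocked} if it lies in at least $\frac1{2d}\binom n{r-1-a}$ members of $M$. Each member of $M$ has fewer than $2^r$ subsets, and $|M|\leq\rho n^{r-1}$. Thus, for $0\leq a\leq r-1$,
\begin{equation}\label{eq:blocked}
\text{the number of blocked $a$-sets is }O(\rho n^a).
\end{equation}

The next lemma says that edges in $E$ force blocked sets. The configuration in part (ii) is the usual reason why no edge can be added to a full star when $d$ divides $r$; compare \cite{MV,Kim}.

\begin{lem}\label{lem:forcing}
The following statements hold.
\begin{enumerate}
\item[(i)] If $F_1,\ldots,F_d\in E$ are distinct and their union $Y$ has at most $2r-1$ vertices, then one of the sets $Y\setminus F_i$ is blocked.
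\item[(ii)] If $r=pd$ for an integer $p$, then every $F\in E$ contains a blocked $(r-p)$-set.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y\subseteq W$ have at most $2r-1$ vertices, and let $A_1,\ldots,A_d$ be subsets of $Y$ of a common size $a\leq r-1$, none of them blocked. There are $(1-o(1))\binom n{r-1-a}$ sets $Z\subseteq W\setminus Y$ of size $r-1-a$. Fewer than $\frac12\binom n{r-1-a}$ of them satisfy $A_i\cup Z\in M$ for some $i$. We may therefore choose $Z$ so that
\[A_i\cup Z\cup\{v\}\in H\qquad\text{for all }1\leq i\leq d.\]

If (i) fails, apply this with $A_i=Y\setminus F_i$. The pairs $\{F_i,\,A_i\cup Z\cup\{v\}\}$ are then $d$ edge-disjoint matchings covering $Y\cup Z\cup\{v\}$, contrary to $(*)$.

If (ii) fails for $F$, partition $F$ into $p$-sets $P_1,\ldots,P_d$, and take $Y=F$ and $A_i=F\setminus P_i$. The set $P_0=Z\cup\{v\}$ has size $p$, and the union of any $d$ of the sets $P_0,P_1,\ldots,P_d$ is an edge of $H$. These $d+1$ edges form a $d$-regular subgraph, a contradiction.
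\end{proof}

We use part (i) to bound $\rho$ from above. This step does not require divisibility.

\begin{lem}\label{lem:upper}
Let $\alpha=\floor{r/(4d)}$. Then $\rho=o(n^{1-\alpha})$.
\end{lem}

\begin{proof}
We may assume that $\rho>0$. Put $\theta=2/(2r-5)$. As $r\geq8$ and $1\leq\alpha\leq r/8$, we have $\theta\leq\alpha\theta<1$.

Apply Lemma~\ref{lem:cover} to $E$ with $t=\ceil{(2C/\rho)^\theta}$. This gives a set of $O(\rho^{-\theta})$ vertices meeting at least half of the edges of $E$. Hence there is a vertex $w$ whose link $L$ in $E$ satisfies
\begin{equation}\label{eq:gamma}
|L|=\gamma n^{r-1},\qquad\gamma=\Omega(\rho^{1+\theta}).
\end{equation}

Let $m=\ceil{\log_2d}$ and $a=\alpha(2^m-1)$. Since $2^m<2d$, we have $2a\leq r-1$. Call an $a$-subset of $W$ \emph{clean} if none of its subsets is blocked. By \eqref{eq:blocked}, only $O(\rho n^a)$ of the $a$-sets are not clean. So only $O(\rho^2n^{r-1})$ sets of size $r-1$ contain two disjoint $a$-sets which are not clean. Because $\rho=o(1)$ and $\theta<1$, this number is $o(|L|)$. Thus at least half of the members of $L$ contain a clean $a$-set.

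There are at most $n^{r-1-a}$ possibilities for the rest of such a member. By the pigeonhole principle, there are an $(r-a)$-set $K$ containing $w$ and a family $G$ of at least $\gamma n^a/2$ clean $a$-sets such that $K\cup A\in E$ for every $A\in G$.

We claim that $\gamma<4n^{-\alpha}$. Suppose not. Write each member of $G$ as an increasing sequence, and cut it into consecutive blocks of lengths $\alpha,2\alpha,\ldots,2^{m-1}\alpha$. This identifies $G$ with a subset of $X_1\times\cdots\times X_m$, where $X_j=\{1,\ldots,n\}^{2^{j-1}\alpha}$. Lemma~\ref{lem:box} applies with $N=n^\alpha$, and gives blocks $x_j^0\neq x_j^1$. For $\omega\in\{0,1\}^m$, let $A_\omega\in G$ be the set whose increasing sequence is $(x_1^{\omega_1},\ldots,x_m^{\omega_m})$. These $2^m\geq d$ sets are distinct. Moreover, if $\bar\omega$ differs from $\omega$ in every coordinate, then $A_\omega\cup A_{\bar\omega}$ contains all of these sets.

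Choose $d$ of the edges $K\cup A_\omega$, and let $Y$ be their union. For each chosen $\omega$ we have
\[Y\setminus(K\cup A_\omega)\subseteq A_{\bar\omega}.\]
In particular $|Y|\leq r+a\leq2r-1$. As $A_{\bar\omega}$ is clean, none of these differences is blocked. This contradicts Lemma~\ref{lem:forcing}(i) and proves the claim.

The claim and \eqref{eq:gamma} give $\rho=O(n^{-\alpha/(1+\theta)})$. Finally, $\alpha/(1+\theta)\geq\alpha-\alpha\theta>\alpha-1$.
\end{proof}

Divisibility gives a bound in the opposite direction.

\begin{lem}\label{lem:lower}
If $d$ divides $r$ and $E$ is nonempty, then $\rho=\Omega(n^{1-d})$.
\end{lem}

\begin{proof}
Let $p=r/d$. For $0\leq q\leq p$, let $\Delta_q$ be the largest number of edges of $E$ containing a common $(r-q)$-set; thus $\Delta_0=1$. We show that, for $1\leq q\leq p$,
\begin{equation}\label{eq:recursion}
\Delta_q=O\bigl(\Delta_{q-1}+\rho^{1/(d-1)}n^q\bigr).
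\end{equation}

We may assume that $\Delta_q\geq2dq\Delta_{q-1}$. Choose an $(r-q)$-set $K$ whose link $G$ in $E$ has $\Delta_q$ members. Every vertex lies in at most $\Delta_{q-1}$ members of $G$. Choosing greedily, we find at least $(\Delta_q/2)^d$ sequences $(P_1,\ldots,P_d)$ of pairwise disjoint members of $G$.

For each such sequence, the edges $K\cup P_i$ cover $r+(d-1)q\leq2r-1$ vertices. By Lemma~\ref{lem:forcing}(i), the set $\bigcup_{j\neq i}P_j$ is blocked for some $i$. The sequence is determined by $i$, the set $P_i$, this blocked set, and an ordered partition of the blocked set. So \eqref{eq:blocked} gives
\[(\Delta_q/2)^d=O\bigl(\Delta_q\,\rho\,n^{(d-1)q}\bigr),\]
which proves \eqref{eq:recursion}.

Iterating \eqref{eq:recursion}, we obtain $\Delta_p=O(1+\rho^{1/(d-1)}n^p)$. On the other hand, Lemma~\ref{lem:forcing}(ii) and \eqref{eq:blocked} show that $\rho n^{r-1}=|E|=O(\rho n^{r-p}\Delta_p)$. As $\rho>0$, we conclude that
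\[n^{p-1}=O\bigl(1+\rho^{1/(d-1)}n^p\bigr).\]
Since $p\geq2$, this forces $\rho^{1/(d-1)}=\Omega(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $H$ be an $\cR$-free $r$-graph on $n$ vertices with at least $\binom{n-1}{r-1}$ edges, and define $v$, $E$, and $\rho$ as above. Since $r\geq4d^2$, Lemma~\ref{lem:upper} gives $\rho=o(n^{1-d})$. For large $n$, Lemma~\ref{lem:lower} then shows that $E$ is empty. Thus every edge of $H$ contains $v$, and $H$ is the full star. The full star is $\cR$-free, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nondiv}]
An extremal $r$-graph $H$ has at least $\binom{n-1}{r-1}$ edges, so Lemma~\ref{lem:upper} applies to it. This gives
\[|H|-\binom{n-1}{r-1}\leq|E|=o\bigl(n^{r-\floor{r/(4d)}}\bigr).\]

For the lower bound, put $p=r/d$, and fix distinct vertices $v$ and $w$. Select each $r$-set which contains $w$ and avoids $v$ independently with probability $\pi=\eta n^{1-2p}$, where $\eta>0$ is a small constant. For $2\leq j\leq d$, the expected number of families of $j$ selected sets covering at most $r-1+jp$ vertices is
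\[O\bigl(\pi^jn^{r-2+jp}\bigr)=O\bigl(\pi n^{r-1}\cdot\eta^{j-1}n^{(j-2)(1-p)}\bigr)=O(\eta\pi n^{r-1}).\]
Delete one set from each such family. For small enough $\eta$, some outcome leaves a collection $E'$ of $\Omega(\pi n^{r-1})=\Omega(n^{r-2p})$ sets containing no such family.

Add $E'$ to the full star centred at $v$, and suppose that the result has a $d$-regular subgraph $G$. Let $j$ be the number of edges of $G$ in $E'$. All of these contain $w$, so $j\leq d$. Since $G$ is not contained in a star, $j\geq1$ and $G$ covers $v$. Hence $G$ has $d+j$ edges and covers $(d+j)r/d=r+jp$ vertices. As $p$ is not an integer, $j\geq2$. But these $j$ edges of $E'$ avoid $v$, so they cover at most $r-1+jp$ vertices. This contradicts the choice of $E'$.
\end{proof}

\section{Open Problems}

Some lower bound on $r$ is needed in Theorem~\ref{thm:exact}. Suppose that $r=d$, and in the full star centred at $v$ replace one edge $R\cup\{v\}$ by an edge $R\cup\{w\}$ avoiding $v$. A $d$-regular subgraph would have $r+1$ edges on the $r+1$ vertices of $R\cup\{v,w\}$, and so would use the deleted edge. Thus the star is not the only $\cR$-free $r$-graph of its size. We know of no such example when $r\geq2d$.

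\begin{probl}
Does the conclusion of Theorem~\ref{thm:exact} hold for every multiple $r\geq2d$ of $d$?
\end{probl}

When $d>2^{r-1}$, Theorem~\ref{thm:general} leaves a constant factor undetermined. By Lemma~\ref{lem:cover}, what remains is a question about the links of boundedly many vertices. The construction for Theorem~\ref{thm:threshold} suggests that the best links need not all be complete.

\begin{probl}
Determine the asymptotic value of $\exr$ for $d>2^{r-1}$. The first case is $r=3$ and $d=5$, where our bounds are $\left(\frac32-o(1)\right)\binom n2$ and $(2+o(1))\binom n2$.
\end{probl}

\end{document}
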